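\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\pt}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\vp}{\varphi}
\newcommand{\ls}{\lesssim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defin}{Definition}[section]

\begin{document}
\title{\textbf{Formation of the dense bacterial boundary layer in the chemotaxis-Navier-Stokes system}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\sc Abstract} Aerobic bacteria suspended in water pack into a thin layer at the air interface. We prove that the chemotaxis-Navier-Stokes system, with saturated oxygen, zero cell flux and no slip on the boundary, creates such a layer when the cell diffusion rate $\de$ is small. The domain is any smooth bounded domain in two or three dimensions. The initial data contain no layer and need not be small or symmetric. The layer has thickness of order $\de$, height of order $1/\de$ and an explicit nonlinear profile, which we justify pointwise on every compact time interval on which the limit problem is regular. In two dimensions the limit problem is regular for all time, and for positive initial densities the limiting layer collects the whole population as $t\to\infty$.

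\noindent{\sc MSC}: 35B25, 35B40, 35B53, 35Q35, 35Q92, 92C17

\noindent{\sc Keywords}: Chemotaxis, Navier-Stokes equations, Boundary layers, Concentration of mass, Liouville theorem
\end{quote}

\section{Introduction}
\textbf{Chemotaxis-Navier-Stokes model.}
Cells of \emph{Bacillus subtilis} consume oxygen and swim up its gradient. In a drop of water they gather in a thin and very dense layer under the surface exposed to air. Tuval et al.\ \cite{Tuval}, building on \cite{HPK}, modelled this experiment by a system of the form
\begin{equation}\label{cns}
\begin{cases}
w_t+u\cdot\na w+\na\cdot(w\na c)=D_w\Delta w,\\
c_t+u\cdot\na c+wc=\varepsilon\Delta c,\\
u_t+u\cdot\na u+\na p+w\na\phi=D\Delta u,\qquad \na\cdot u=0
\end{cases}
\end{equation}
in a domain $\Om\subset\R^n$. The unknowns are the cell density $w$, the oxygen concentration $c$, the velocity $u$ and the pressure $p$. The smooth gravitational potential $\phi$ and the positive constants $D_w,\varepsilon,D$ are given. For the Cauchy problem and for homogeneous Neumann conditions we refer to \cite{DLM,Winkler} and, without the fluid, to \cite{SWY}.

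\medskip\noindent
\textbf{Physical boundary conditions.}
The layer is sustained by oxygen entering through $\Ga=\pt\Om$. One may either prescribe the saturation value $\la>0$, as in \cite{Tuval}, or impose the exchange law $\pt_\nu c=\kappa(\la-c)$, as in \cite{BT}. Here $\nu$ is the outer normal. We make the first choice:
\begin{equation}\label{bc}
D_w\pt_\nu w-w\pt_\nu c=0,\qquad c=\la,\qquad u=0\qquad\text{on }\Ga.
\end{equation}
Under \eqref{bc}, generalized solutions in three dimensions were obtained in \cite{WWX}, and radial fluid-free solutions in \cite{LW}.

\medskip\noindent
\textbf{Boundary layer formation.}
Our starting point is the question of Hou \cite{Hou}: by what mechanism does \eqref{cns} produce the observed layer? That paper treats radial solutions with the exchange law, for which the fluid is at rest. It shows that the gradients of $w$ and $c$ develop layers as $\varepsilon\to0$, while $w$ itself converges uniformly. Related limits with a moving fluid are studied in \cite{Hou2,LSW}. For prescribed oxygen and no fluid, layers of width $\sqrt\varepsilon$ in $w$ were found for steady states in \cite{LWY} and for one-dimensional evolutions in \cite{CHW,HW}. These layers have bounded height, so they contain a vanishing part of the population. For fixed parameters, the onset and the instability of surface accumulation in a flat slab are analysed in \cite{Hou3}.

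Concentration of mass on the boundary is known in other settings. The closest are the steady spike layers for logarithmic sensitivity \cite{CLW,CLWY}, zero-diffusion limits of aggregation equations \cite{FHMS}, and the layers with evolving boundary mass in the run-and-tumble models of \cite{AOY}. To our knowledge, it has not been proved that solutions of \eqref{cns} form a thin layer carrying a fixed part of the population.

We prove this here. A layer in equilibrium has $w$ proportional to $e^{c/D_w}$, with $0\le c\le\la$. Its contrast is therefore bounded however small $\varepsilon$ is, and the parameter that must be small is $D_w$. Dividing $x$ and $u$ by $\sqrt\varepsilon$ and $c$ by $\varepsilon$, and renaming $\la$, $D$ and $\phi$, we arrive at
\begin{equation}\label{e1}
\begin{cases}
w_t+\na\cdot\big(w(u+\na c)\big)=\de\Delta w,\qquad c_t+u\cdot\na c+wc=\Delta c,\\
u_t+u\cdot\na u+\na p+w\na\phi=D\Delta u,\qquad\na\cdot u=0,\\
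\de\pt_\nu w=w\pt_\nu c,\quad c=\la,\quad u=0\ \text{ on }\Ga,\qquad (w,c,u)|_{t=0}=(w_0,c_0,u_0),
\end{cases}
\end{equation}
where $\de=D_w/\varepsilon$. We let $\de\to0$. The mechanism is the following. Consumption and Hopf's lemma give $\pt_\nu c>0$, so cells reach $\Ga$ with positive speed. They cannot leave, and diffusion spreads them only over a distance of order $\de$.

The difficulty is that the layer changes $\na c$ at order one. It thus interacts with itself, nonlocally and on the time scale $\de$, and must be controlled for $1/\de$ such time units. We separate the error into the mass of each normal column and a remainder. The column mass approximately solves a slow heat equation on $\Ga$. The remainder is controlled by a Liouville theorem for the linearized layer, valid for every amplitude. The two are joined by a blow-up argument in the manner of Avellaneda-Lin \cite{AL} and Simon \cite{Simon}.

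Section 2 contains the statements. The limit problem is analysed in Section 3, and the layer is justified in Section 4.

\section{Main Results}
\textbf{Notation.} The set $\Om\subset\R^n$, $n\in\{2,3\}$, is a smooth bounded domain, and $\|\cdot\|_p$ is the $L^p$ norm. We write $f\ls g$ for $f\le Cg$, with $C$ independent of $\de$. Fix $d_0$ so small that the distance to $\Ga$ and the nearest-point projection $\pi$ are smooth on the closed collar of width $2d_0$. Let $d\in C^\infty(\overline\Om)$ equal the distance on this collar and exceed $2d_0$ elsewhere. Let $\chi(d)$ be a smooth cutoff, equal to $1$ for $d\le d_0$ and to $0$ for $d\ge2d_0$.

We assume that $w_0,c_0,u_0$ are smooth on $\overline\Om$, independent of $\de$, and satisfy
\begin{equation}\label{data}
\begin{cases}
w_0\ge0,\quad 0<c_0\le\la,\quad\na\cdot u_0=0&\text{in }\overline\Om,\\
c_0=\la,\quad\Delta c_0=\la w_0,\quad\pt_\nu c_0>0,\quad u_0=0&\text{on }\Ga.
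\end{cases}
\end{equation}
For example, $w_0$ may be any positive constant and $c_0$ the corresponding oxygen field, given by $\Delta c_0=w_0c_0$ and $c_0|_\Ga=\la$.

The following local theory is standard. It follows by contraction from the Duhamel formulas for the Neumann heat, Dirichlet heat and Stokes semigroups, together with parabolic regularity and the maximum principle.

\begin{lemma}\label{loc}
For $\de>0$, problem \eqref{e1} has a unique maximal solution $(w^\de,c^\de,u^\de)$ which is classical for $t>0$ and for which $w^\de,c^\de,\na c^\de,u^\de$ are continuous up to $t=0$. It satisfies $w^\de\ge0$ and $0<c^\de\le\la$. It can be continued as long as $w^\de,\na c^\de,u^\de$ stay bounded.
\end{lemma}

The limit problem has no boundary condition for the density:
\begin{equation}\label{e0}
\begin{cases}
\rho_t+\na\cdot\big(\rho(u^0+\na c^0)\big)=0,\qquad c^0_t+u^0\cdot\na c^0+\rho c^0=\Delta c^0,\\
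u^0_t+u^0\cdot\na u^0+\na p^0+\rho\na\phi=D\Delta u^0,\qquad\na\cdot u^0=0,\\
c^0=\la,\quad u^0=0\ \text{ on }\Ga,\qquad(\rho,c^0,u^0)|_{t=0}=(w_0,c_0,u_0).
\end{cases}
\end{equation}
On $\Ga$ we define the arrival speed and the deposited mass by
\begin{equation}\label{sig}
b=\pt_\nu c^0,\qquad \si(\xi,t)=\int_0^t(\rho b)(\xi,t')\,dt',\qquad\text{so that}\quad\int_\Om\rho+\int_\Ga\si=\int_\Om w_0 .
\end{equation}
For numbers $\si\ge0$ and $b>0$ put $\alpha=\la\si/(2b+\la\si)$, and for $y\ge0$ let
\begin{equation}\label{prof}
W(y;\si,b)=\frac{2b^2}{\la}\,\frac{\alpha e^{-by}}{(1-\alpha e^{-by})^2},\qquad
\Psi(y;\si,b)=2\log\frac{1-\alpha e^{-by}}{1-\alpha}.
\end{equation}
With $'=\pt_y$ and $q=b+\Psi'$, these functions solve
\begin{equation}\label{ode}
W'+qW=0,\qquad-\Psi''=\la W,\qquad\Psi(0)=\Psi'(\infty)=0,\qquad\int_0^\infty W\,dy=\si .
\end{equation}
This is the one-species Poisson-Boltzmann problem, familiar from the Gouy-Chapman theory of electrolytes. When a profile $F(y;\si,b)$ is used as a function of $(x,t)$, it stands for $\chi(d)F\big(d/\de;\si(\pi x,t),b(\pi x,t)\big)$.

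We adapt the notion of BL-thickness used in \cite{FS,Hou} so that it records the mass in the layer.

\begin{defin}
Let $\ell(\de)\to0$ as $\de\to0$. The cells form a \emph{dense boundary layer} on $[0,T]$ with BL-thickness $\ell$ if
\[
\lim_{\de\to0}\ \sup_{d(x)\ge\ell,\ 0\le t\le T}|w^\de-\rho|=0\qquad\text{and}\qquad\liminf_{\de\to0}\int_{\{d<\ell\}}w^\de(x,T)\,dx>0 .
\]
\end{defin}

The first theorem describes the limit problem.

\begin{theorem}\label{t1}
Assume \eqref{data}.

(i) Problem \eqref{e0} has a unique classical solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\|\rho\|_\infty+\|u^0\|_\infty$ is unbounded. For $T<T^*$,
\begin{equation}\label{reg}
\sup_{0\le t\le T}\big(\|\rho\|_{C^2}+\|c^0\|_{C^3}+\|c^0_t\|_{C^1}+\|u^0\|_{C^1}\big)<\infty,\qquad\min_{\Ga\times[0,T]}b>0 .
\end{equation}

(ii) If $n=2$, then $T^*=\infty$.

(iii) If $n=2$ and $w_0>0$ on $\overline\Om$, then $\int_\Om\rho\to0$ and $\int_\Ga\si\to\int_\Om w_0$ as $t\to\infty$.
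\end{theorem}

The second theorem is our main result.

\begin{theorem}\label{t2}
Assume \eqref{data}, and let $0<T<T^*$ and $0<\theta<\frac12$.

(i) There are $\de_0,\gamma,C>0$ such that for $0<\de<\de_0$ the solution of \eqref{e1} exists on $[0,T]$ and satisfies, on $\overline\Om\times[0,T]$,
\begin{align}
\big|w^\de-\rho-\de^{-1}W\big|&\le C\big(\de^{\theta-1}e^{-\gamma d/\de}+\de^{2\theta}\big),\label{r1}\\
\big|\na c^\de-\na c^0+\Psi'\na d\big|&\le C\de^\theta,\qquad |c^\de-c^0|+|u^\de-u^0|\le C\de^{2\theta}.\label{r2}
\end{align}

(ii) For $0\le t\le T$ we have $w^\de\,dx\rightharpoonup\rho\,dx+\si\,dS$ as measures on $\overline\Om$. The cells form a dense boundary layer on $[0,T]$ if and only if $\rho>0$ at some point of $\Ga\times[0,T]$. In that case every $\ell(\de)\to0$ with $\de|\log\de|/\ell(\de)\to0$ is a BL-thickness.

(iii) If $n=2$ and $w_0>0$ on $\overline\Om$, then for every $L>0$
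\[
\limsup_{t\to\infty}\ \lim_{\de\to0}\int_{\{d>L\de\}}w^\de(x,t)\,dx\le\frac{2|\Ga|}{\la L}.
\]
\end{theorem}

\begin{rem}
On $\Ga$, part (i) gives $\de w^\de\to\si(b+\la\si/2)$ for the peak density and $\pt_\nu c^\de\to b+\la\si$ for the oxygen uptake. If $w_0\not\equiv0$ on $\Ga$, the dense layer is present at every positive time. The number $\de_0$ depends on $T$, and we make no claim about $t\to\infty$ at fixed $\de$. The exchange law with finite $\kappa$ is not covered.
\end{rem}

\section{Proof of Theorem \ref{t1}}
In this section we omit the superscript $0$. We use the $L^p$ and Schauder theories for parabolic equations \cite{LSU}, the corresponding estimates for the Stokes system \cite{Sol}, and the analyticity of the Stokes semigroup $e^{-t\mathcal A}$ on $L^p$ \cite{Giga}.

\begin{lemma}\label{l31}
Part (i) of Theorem \ref{t1} holds.
\end{lemma}
\begin{proof}
If $\rho\ge0$, then $0<c\le\la$, and $\la-c$ is a supersolution for $\pt_t+u\cdot\na-\Delta$. Hopf's lemma and \eqref{data} give $b>0$. Hence backward trajectories of $u+\na c$ stay in $\overline\Om$. Given the equation for $c$, the equation for $\rho$ is equivalent to
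\begin{equation}\label{z0}
z_t+(u+\na c)\cdot\na z=z\,(|\na c|^2-\rho c),\qquad z=\rho e^{c}.
\end{equation}

Take $\bar\rho\ge0$ with $\bar\rho(0)=w_0$ and Lipschitz constant at most $K$ in $(x,t)$. Solve the equations for $u$ and $c$ with $\bar\rho$ in place of $\rho$. For a short time this gives $u\in W^{2,1}_p$, with $p$ large, and $c\in C^{2+\mu,1+\mu/2}$. Then solve \eqref{z0}, with $\rho=ze^{-c}$, along trajectories. If $K$ is large and the time interval is short, the map $\bar\rho\mapsto\rho$ preserves this class. It is a contraction in the supremum norm, because $(u,c,\na c)$ depends Lipschitz continuously on $\bar\rho$ in that norm and \eqref{z0} adds a time integration. This proves local existence and uniqueness.

Suppose that $\rho$ and $u$ are bounded on a finite interval $[0,T)$. Then $u,c\in W^{2,1}_p$ for all $p<\infty$, so $\na u$ is H\"older continuous. Since $c_t-\Delta c$ is bounded, $\na c$ is log-Lipschitz in $x$. The flow, and with it $\rho$, is therefore H\"older continuous. Schauder theory gives $c\in C^{2+\mu,1+\mu/2}$ for some $\mu\in(0,\frac14)$. By \eqref{z0}, $\rho$ is bounded in $C^{1+\mu}$ and $\rho_t$ is bounded. These bounds allow the construction to be continued beyond $T$.

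Now differentiate the equations in time. The function $c_t$ solves a Dirichlet problem with source $-u_t\cdot\na c-\rho_tc\in L^p$, and its initial value vanishes on $\Ga$ by \eqref{data}. Thus $c_t\in W^{2,1}_p$, and elliptic regularity bounds $c$ in $C^{3+\mu}$. The Duhamel formula for $u_t$ gives $\|u_t\|_{C^\mu}\ls\|\mathcal A^{1/4}u_t\|_p\ls t^{-1/4}$. The stationary Stokes estimate then gives $\|u\|_{C^{2+\mu}}\ls t^{-1/4}$. So $u+\na c\in L^1(0,T;C^2)$, and \eqref{z0} bounds $\rho$ in $C^2$.
\end{proof}

The next lemma uses the entropy of \cite{DLM,Winkler}. The additional point here is that its leading boundary term has a favourable sign.

\begin{lemma}\label{l32}
Let $n=2$, $h=\log(\la/c)$ and $\mathcal H=\int_\Om\rho\log(1+\rho)$. Uniformly in $t<T^*$,
\[
\mathcal H(t)+\|u(t)\|_2^2+\int_t^{\min\{t+1,T^*\}}\big(\|\na c\|_4^4+\|\na u\|_2^2+\|\na h\|_2^2\big)\,dt'\le C .
\]
\end{lemma}
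\begin{proof}
We have $h\ge0$, $h|_\Ga=0$ and $h_t+u\cdot\na h=\Delta h-|\na h|^2+\rho$. Hence $\frac{d}{dt}\int h+\|\na h\|_2^2\le\int w_0$, and Poincar\'e's inequality gives the claim for $h$.

Put $g=\sqrt c$, $Q=|\na g|^2/g$ and $\mathsf B=\na^2g-\na g\otimes\na g/g$. Then $g_t+u\cdot\na g=\Delta g+Q-\rho g/2$. Multiply by $-4\Delta g$ and use $2g\Delta g=\Delta c-2|\na g|^2$. Adding $\frac{d}{dt}\int\rho\log\rho=-\int\rho\Delta c-\int_\Ga b\rho\log\rho$, we get
\begin{equation}\label{ent}
\frac{d}{dt}\int(\rho\log\rho+2|\na g|^2)+4\int\Delta g\,(\Delta g+Q)+2\int\rho|\na g|^2\le\int_\Ga b+C\int|\na u|\,Q .
\end{equation}
Direct computation gives
\[
|\na^2g|^2+Q\Delta g=|\mathsf B|^2+\na\cdot(Q\na g),\qquad\na\cdot(Q\na g)=2Q^2+O(|\mathsf B|Q).
\]
Since $g$ is constant on $\Ga$, we have $Q\pt_\nu g=b^3/(8\la^2)$ there, and $\int(\Delta g)^2=\int|\na^2g|^2+O(\int_\Ga b^2)$. Consequently
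\[
\int\Delta g\,(\Delta g+Q)\ge C^{-1}\Big(\int Q^2+\int_\Ga b^3\Big)-C .
\]
Next, \eqref{z0} implies
\begin{equation}\label{ent2}
\frac{d}{dt}\int\rho(\log\rho+c)+\int\rho^2c\le4\la\int\rho|\na g|^2+\int_\Ga b .
\end{equation}
Trudinger's inequality, Orlicz duality and the mass bound give
\begin{equation}\label{tru}
\int\rho|f|\ls(1+\mathcal H)^{1/2}\|\na f\|_2,\qquad f\in H^1_0(\Om).
\end{equation}
Applied to $u$, this yields $\frac{d}{dt}\|u\|_2^2+D\|\na u\|_2^2\ls1+\mathcal H$. Applied to $h$, together with $\log(1+\rho)\le\log(1+\rho c/\la)+h$, it yields
\[
\mathcal H\le\epsilon\int\rho^2c+C_\epsilon+C\|\na h\|_2^2\qquad\text{for every }\epsilon>0 .
\]
Add to \eqref{ent} the inequality \eqref{ent2} divided by $2\la$ and a large multiple of the inequality for $u$. The resulting functional $F$ satisfies $\mathcal H+\|u\|_2^2\le F+C$ and
\[
F'+C^{-1}\big(F+\|Q\|_2^2+\|\na u\|_2^2\big)\le C(1+\|\na h\|_2^2).
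\]
Since $|\na c|^4\ls Q^2$, the lemma follows.
\end{proof}

\begin{lemma}\label{l33}
If $n=2$, then $T^*=\infty$.
\end{lemma}
\begin{proof}
Suppose that $T^*<\infty$. By Lemma \ref{l32}, $u$ and $\na c$ belong to $L^4(\Om\times(0,T^*))$. From \eqref{z0}, $b>0$ and Young's inequality,
\begin{equation}\label{lp}
\frac{d}{dt}\int\rho z^k+\frac12\int\rho^{k+2}c\ls\int\frac{|\na c|^{2k+4}}{c^{k+1}},\qquad k=1,2 .
\end{equation}
Integrating $\na\cdot(c^{-2}|\na c|^4\na c)$ and using $b>0$, we also find $\int c^{-3}|\na c|^6\ls\int|\na^2c|^3$.

In this paragraph norms are taken over $\Om\times(t_1,t_2)$, where $t_2<T^*$. Put $\mathcal N=\|\na^2c\|_3+\|\na c\|_{12}$. Maximal regularity and the parabolic Sobolev inequality give
\[
\mathcal N\le C(t_1)+C\|\rho c\|_3+C\|u\|_4\,\mathcal N .
\]
Use \eqref{lp} with $k=1$ and split its right side into the regions $c\le\epsilon$ and $c>\epsilon$. This gives
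\[
\sup_{t_1<t<t_2}\int_\Om\rho^2+\|\rho c\|_3^3\le C(t_1)+C\big(\epsilon+\epsilon^{-2}\|\na c\|_4^3\big)\mathcal N^3 .
\]
Choose $\epsilon$ small and then $t_1$ close to $T^*$. It follows that $\rho\in L^\infty(0,T^*;L^2)$.

Two-dimensional Navier-Stokes theory now bounds $u$ in $L^\infty$. Heat semigroup estimates bound $\na c$ in $L^\infty(0,T^*;L^8)$. Since $h_t+u\cdot\na h-\Delta h\le\rho$, the function $h$ is bounded, so $c$ is bounded away from zero. Then \eqref{lp} with $k=2$ bounds $\rho$ in $L^\infty(0,T^*;L^3)$, and so $\na c$ is bounded. By \eqref{z0}, $\rho$ is bounded. This contradicts Lemma \ref{l31}.
\end{proof}

\noindent\textbf{\emph{Proof of Theorem \ref{t1}.}}
Only (iii) remains. By \eqref{z0}, the derivative of $1/z$ along trajectories is at most $ce^{-c}\le1$. Hence $\rho\ge C^{-1}(1+t)^{-1}$, and \eqref{sig} gives $\int_0^\infty(1+t)^{-1}\int_\Ga b\,dt<\infty$. Since $\int_\Ga b=\frac{d}{dt}\int c+\int\rho c$ and $c$ is bounded,
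\begin{equation}\label{fin}
\int_0^\infty\frac1{1+t}\int_\Om\rho c\,dx\,dt<\infty .
\end{equation}
The mass $\mathfrak m(t)=\int\rho$ is nonincreasing. Jensen's inequality, \eqref{tru} and Lemma \ref{l32} give
\[
\int\rho c\ge\la\mathfrak m\exp\big(-C\|\na h\|_2/\mathfrak m\big).
\]
If $\mathfrak m$ had a positive limit, Lemma \ref{l32} would give $\int_t^{t+1}\!\int\rho c\ge C^{-1}$ for all $t$, contrary to \eqref{fin}. So $\mathfrak m\to0$, and \eqref{sig} completes the proof.\hfill$\Box$

\section{Proof of Theorem \ref{t2}}
It suffices to consider $\frac14<\theta<\frac12$. Let $b_*=\min_{\Ga\times[0,T]}b$, and set
\[
\gamma=\frac{b_*}{16},\quad y=\frac d\de,\quad\om=e^{-\gamma y},\quad\eta=\frac{1-2\theta}8,\quad E=\de^\theta,\quad N=\de^{\theta+\frac14},\quad Y=\de^{-\eta}.
\]
With these choices, as $\de\to0$,
\begin{equation}\label{par}
E^2/N=E\de^{-1/4}\to0,\qquad\de^{3/4-2\eta}/N\to0,\qquad\de^{1-\eta}/N^{4/3}\to0 .
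\end{equation}
Throughout, $\de$ is small. We call $\{y\le2Y\}$ \emph{the strip}. The profiles $W,\Psi'$ and their derivatives in $(y,\si,b)$ are $O(\om^4)$, while $\Psi$ and its derivatives are bounded. By \eqref{reg}, $\si$ and $b$ have two bounded derivatives on $\Ga$ and one in time. Hence \eqref{ode} gives
\begin{equation}\label{res}
(\pt_t-\Delta)(\de\Psi)=\la\de^{-1}W+O(\om+\de),\qquad(\pt_t-\Delta)(\de\Psi_\si)=\la\de^{-1}W_\si+O(\om+\de),
\end{equation}
where the subscript denotes the derivative with respect to the parameter $\si$.

We omit the superscript $\de$ and define the errors
\[
m=\de(w-\rho)-W,\qquad v=c^0-\de\Psi-c,\qquad\tilde u=u-u^0 .
\]
They vanish at $t=0$, and $v=0$ on $\Ga$. Write $dx=\de j\,dy\,dS$ in the collar, with $j=1+O(d)$. Let $\zeta=\zeta_0(y/Y)$, where $\zeta_0$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The error in the column mass is
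\[
s(\xi,t)=\int_0^\infty m(\xi-\de y\nu,t)\,\zeta j\,dy,\qquad\xi\in\Ga .
\]
We extend $s$ to the collar by $s(\pi x,t)$. For $P=(\xi,t)$ and $P_0=(\xi_0,t_0)$ put
\[
r(P,P_0)=1+|\xi-\xi_0|/\de+(|t-t_0|/\de)^{1/2}.
\]
Let $T_\de\in(0,T]$ be the largest time up to which the solution exists and satisfies
\begin{align}
|\na v|+|\tilde u|&\le\de^{1/4}&&\text{in }\overline\Om,\label{B0}\\
|m-sW_\si|&\le N(\om+\de)&&\text{in }\overline\Om,\label{B1}\\
|s(P)-s(P_0)|&\le N\,r(P,P_0)^{1/2}&&\text{for all }P,P_0 .\label{B2}
\end{align}
Since $s(\cdot,0)=0$, these inequalities imply
\begin{equation}\label{B3}
|s|\ls E,\qquad|m|\ls E(\om+\de),\qquad|\na c|+|u|\ls1 .
\end{equation}
By Lemma \ref{loc} the solution exists beyond $T_\de$. Our task is to show that \eqref{B0}--\eqref{B2} are strict on $[0,T_\de]$.

Let $\mathcal Gf(t)=\int_{-\infty}^te^{(t-t')\Delta}f(t')\,dt'$ be the Dirichlet heat potential, and let $\mathbb P$ be the Helmholtz projection.

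\begin{lemma}\label{l41}
(i) Let $\mu\in\{0,\frac12\}$, $x_0\in\Om$ and $y_0=d(x_0)/\de$. Suppose that
\[
|f(x,t)|\le\de^{-1}\om(x)\Big(1+\frac{|x-x_0|+|t-t_0|^{1/2}}\de\Big)^\mu\qquad\text{for }t<t_0 .
\]
Then $|\na\mathcal Gf(x_0,t_0)|\ls(1+y_0)^{\mu-1}$.

(ii) If $|F|\le\de^{-1}\om$, then $\|\int_0^te^{-(t-t')\mathcal A}\mathbb PF(t')\,dt'\|_\infty\ls\de^{1-\eta}$ for $t\le T$.
\end{lemma}
\begin{proof}
(i) The Dirichlet heat kernel $K(x_0,x,t)$ vanishes for $x\in\Ga$. The Gaussian bounds for its derivatives \cite[Ch.~IV]{LSU} therefore give
\begin{equation}\label{ker}
|\na_{x_0}K(x_0,x,t)|\ls\min\{1,d(x)/\sqrt t\}\;t^{-\frac{n+1}2}\exp\Big(-\frac{|x-x_0|^2}{Ct}-\frac tC\Big).
\end{equation}
Integrate in time and put $X=(x-x_0)/\de$. The quantity to be estimated is at most
\[
C\int e^{-\gamma y}\min\{|X|^{1-n},y|X|^{-n}\}(1+|X|)^\mu\,dX .
\]
For a small fixed $\epsilon$, the region $|X|\le\epsilon(1+y_0)$ contributes $O(e^{-\gamma y_0/4})$. Outside it we use $\int_{|X|\le R}ye^{-\gamma y}dX\ls R^{n-1}$. A dyadic shell of radius $R$ then contributes $O(R^{\mu-1})$, and summation proves (i).

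(ii) If $\vp|_\Ga=0$, then $\int|F||\vp|\ls\de\|\vp\|_{W^{2,1}}$, by the trace theorem for $\na\vp$ on the level sets of $d$. Duality gives $\|e^{-t\mathcal A}\mathbb PF\|_p\ls\min\{\de^{-1},\de/t\}$ for $1<p<\infty$. Passing to $L^\infty$ costs a factor $t^{-n/(2p)}$. The time integral is then $O(\de^{1-n/p})$, and we take $p$ large.
\end{proof}

We first show that the errors are much smaller outside the layer.

\begin{lemma}\label{l42}
On $\overline\Om\times[0,T_\de]$,
\begin{equation}\label{out}
|m|\ls\min\{E\om,\om^4\}+\de^{2-\eta},\qquad|\na v|\ls\frac E{1+y}+\de^{1-\eta},\qquad|v|+|\tilde u|\ls\de^{1-\eta},
\end{equation}
and
\begin{equation}\label{veq}
v_t-\Delta v=\la\de^{-1}m+O(\om+\de^{1-\eta}).
\end{equation}
In particular, \eqref{B0} is strict.
\end{lemma}
\begin{proof}
For a constant $C_1$ to be chosen, set
\[
A(t)=\|\tilde u(t)\|_\infty+\sup_\Om\Big(|\na v(t)|-\frac{C_1E}{1+y}\Big)_+,\qquad B(t)=\de|\log\de|+A(t)+\int_0^tA .
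\]
We may assume $C_1E\le1$, so the constants below do not depend on $C_1$. Integration from the boundary gives $|v|+|c-c^0|\ls\de|\log\de|+A$. Also $|\na(c-c^0)|\ls(1+y)^{-1}+A$.

Put $\beta=1/(1-\de)$, $z=we^{\beta c}$ and $z^0=\rho e^{c^0}$. This choice of $\beta$ removes $\Delta c$ from the equation for $z$:
\[
\mathcal Lz=z(\beta^2|\na c|^2-\beta wc),\qquad\mathcal L=\pt_t+\big(u+(2\beta-1)\na c\big)\cdot\na-\de\Delta .
\]
Subtracting \eqref{z0} and using \eqref{reg}, we obtain
\[
|(\mathcal L-a)(z-z^0)|\ls\frac1{1+y}+\de|\log\de|+A,\qquad a=\beta^2|\na c|^2-\beta ce^{-\beta c}(z+z^0)\le C .
\]
We have $\Psi'\ge0$, and $(u^0+\na c^0)\cdot\na d=-b$ on $\Ga$. So \eqref{B0} gives $(u+(2\beta-1)\na c)\cdot\na d\le-b_*/2$ in a fixed neighbourhood of $\Ga$. For a large fixed $C_2$, the function
\[
\Phi=\de^{-1}\om^4+\de\log\frac{C_2}{d+\de/\gamma}
\]
therefore satisfies $\Phi\ge\de$ and $\mathcal L\Phi\ge C^{-1}(1+y)^{-1}-C\de$ in $\Om$. Moreover $|z-z^0|\ls\de^{-1}$ on $\Ga$ and $|z-z^0|\ls\de$ at $t=0$. Comparison with $Ce^{Ct}\big(\Phi+t\de|\log\de|+\int_0^tA\big)$ yields
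\begin{equation}\label{wr}
|w-\rho|\ls\de^{-1}\om^4+B .
\end{equation}
Hence $|m|\ls\om^4+\de B$. Using \eqref{B3} where $\om\ge\de$, we also get $|m|\ls E\om+\de B$.

Since $|c-\la|+|u^0|\ls d$, the equations for $c$ and $c^0$ and \eqref{res} give
\begin{equation}\label{veq0}
v_t-\Delta v=\de^{-1}mc+O\big(\om+\de+|v|+d|\na v|+|\tilde u|\big)=O(E\de^{-1}\om+B).
\end{equation}
By Lemma \ref{l41}(i) with $\mu=0$, the part $O(E\de^{-1}\om)$ contributes at most $CE/(1+y)$ to $|\na v|$. We take this constant as $C_1$. Next,
\[
\tilde u(t)=-\int_0^te^{-(t-t')\mathcal A}\,\mathbb P\big[\na\cdot(u\otimes\tilde u+\tilde u\otimes u^0)+(w-\rho)\na\phi\big]dt',
\]
and $\|e^{-t\mathcal A}\mathbb P\na\cdot F\|_\infty+\|e^{-t\mathcal A}\mathbb Pf\|_\infty\ls t^{-3/4}(\|F\|_\infty+\|f\|_\infty)$. With \eqref{ker}, \eqref{wr} and Lemma \ref{l41}(ii) we conclude that
\[
A(t)\ls\de^{1-\eta}+\int_0^t(t-t')^{-3/4}B(t')\,dt' .
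\]
The singular Gronwall inequality gives $A+B\ls\de^{1-\eta}$. This proves \eqref{out}, and \eqref{veq} then follows from \eqref{veq0}.
\end{proof}

We extend $m,v,s$ by zero to $t<0$, and $\si,b$ by their initial values. Then \eqref{res}--\eqref{B2}, \eqref{out} and \eqref{veq} hold for all $t\le T_\de$. For a base point $P_0=(\xi_0,t_0)$ we subtract the variation of the profile with respect to its mass:
\begin{equation}\label{hat}
s_0=s(P_0),\qquad\hat m=m-s_0W_\si,\qquad\hat v=v-\de s_0\Psi_\si .
\end{equation}
We abbreviate $r=r((\pi x,t),P_0)$ in the collar and put $r=1$ outside it.

\begin{lemma}\label{l43}
For every base point,
\begin{equation}\label{mh}
|\hat m|\ls Nr^{1/2}\om+\de^{2-\eta},\qquad\hat v_t-\Delta\hat v=\la\de^{-1}\hat m+O(\om+\de^{1-\eta}).
\end{equation}
In the strip,
\begin{gather}
|\na v-s\Psi_\si'\na d|\ls N(1+y)^{-1/2},\qquad|\de^{-1}v-s\Psi_\si|\ls N(1+y)^{1/2},\label{vs}\\
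|\na\hat v|\ls N\big((1+y)^{-1/2}+r^{1/2}\om\big).\label{vh}
\end{gather}
\end{lemma}
\begin{proof}
The bound for $\hat m$ follows from \eqref{B1} and \eqref{B2} where $\om\ge\de$, and from \eqref{out} elsewhere. The equation follows from \eqref{res} and \eqref{veq}. As $\hat v$ is bounded and vanishes on $\Ga$, it equals $\mathcal G(\hat v_t-\Delta\hat v)$.

Given $(x_0,t_0)$ in the strip, choose $P_0=(\pi x_0,t_0)$. Lemma \ref{l41}(i) with $\mu=\frac12$, \eqref{ker} and \eqref{par} give
\[
|\na\hat v(x_0,t_0)|\ls N(1+y_0)^{-1/2}+\de^{1-\eta}\ls N(1+y_0)^{-1/2}.
\]
Since $\na(\de\Psi_\si)=\Psi_\si'\na d+O(\de)$, this is the first bound in \eqref{vs}. The second follows by integration along the normal. For a general base point, \eqref{vs} and \eqref{B2} give \eqref{vh}.
\end{proof}

The next lemma gives the equations for $m$ and $s$. Define
\[
\mathcal D(\xi,t)=1+\int_0^\infty W\Psi_\si\,dy .
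\]
This function is Lipschitz, and $\mathcal D\ge1$ because $\Psi$ increases with $\alpha$.

\begin{lemma}\label{l44}
There is a vector field $J$ such that
\begin{equation}\label{meq}
m_t+\na\cdot J=O(\de\om)\ \text{ in }\Om,\qquad J\cdot\nu=0\ \text{ on }\Ga,
\end{equation}
and, in the strip,
\begin{equation}\label{flux}
J=-\de\na m-qm\na d-(W+m)\na v+O(\de^{1-\eta}).
\end{equation}
Moreover, for $\vp\in C^2(\Ga)$ and almost every $t\le T_\de$,
\begin{equation}\label{slow}
\Big|\frac{d}{dt}\int_\Ga s\vp-\de\int_\Ga\mathcal Ds\,\Delta_\Ga\vp\Big|\ls\int_\Ga\Big(\de N|\na^2\vp|+(EN+\de^{1-2\eta})|\na\vp|+\frac EY|\vp|\Big).
\end{equation}
\end{lemma}
\begin{proof}
For $t<0$ take $J=0$. For $t>0$ let $U=u+\na c$, $U^0=u^0+\na c^0$ and
\[
\Pi=\chi\int_y^\infty(W_\si\si_t+W_bb_t)\,dy',\qquad J=\de\big(wU-\de\na w-\rho U^0-\Pi\na d\big).
\]
On $\Ga$ we have $\Pi=\si_t=\rho b$ and $\na d=-\nu$, so $J\cdot\nu=0$. Also $\de\na\cdot(\Pi\na d)=-\pt_tW+O(\de\om)$. This proves \eqref{meq}. Next,
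\begin{equation}\label{J}
J=-\de\na m+mU+(WU-\de\na W)+\de\rho(U-U^0)-\de^2\na\rho-\de\Pi\na d .
\end{equation}
In the strip, $U=-q\na d-\na v+O(\de^{1-\eta})$ and $\de\na W=-qW\na d+O(\de)$. This gives \eqref{flux}. For $Y\le y\le2Y$, \eqref{J} and \eqref{out} give the sharper statement
\begin{equation}\label{top}
J=-\de\na m+O(\de E/Y),\qquad m=O(\de^{2-\eta}).
\end{equation}

Extend $\vp$ by $\vp\circ\pi$. Then $\na\vp\cdot\na d=0$ and $\Delta\vp=\Delta_\Ga\vp+O(d)(|\na\vp|+|\na^2\vp|)$. Test \eqref{meq} with $\de^{-1}\zeta\vp$. By \eqref{top}, the source and all terms containing derivatives of $\zeta$ contribute $O(E/Y)\int_\Ga|\vp|$. The remainder in \eqref{flux} contributes $O(\de^{1-2\eta})\int_\Ga|\na\vp|$. By \eqref{vs} we have $|\na v\cdot\na\vp|\ls N|\na\vp|$, so the term $m\na v$ contributes $O(EN)\int_\Ga|\na\vp|$. After integration by parts, what is left is
\[
\int_\Om\zeta\,(m+\de^{-1}vW)\,\Delta\vp\,dx+\int_\Om\zeta\,\de^{-1}v\,\na W\cdot\na\vp\,dx .
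\]
Only tangential derivatives of $W$ enter the last integral, which is therefore $O(\de)\int_\Ga|\na\vp|$. In the first integral we insert the definition of $s$ and the second bound in \eqref{vs}. This gives $\de\int_\Ga\mathcal Ds\Delta_\Ga\vp$, up to errors allowed in \eqref{slow}.
\end{proof}

We now prove the Liouville theorem. Write $X=(X',y)\in\R^{n-1}\times\R$, and let $e_n$ be the unit vector in the $y$ direction. In this lemma $\si\ge0$ and $b\ge b_*$ are constants, and $W,q$ are functions of $y$ alone.

\begin{lemma}\label{l45}
(i) Let $M$ be continuous, and let $(M,V)$ be a weak solution on $\{y>0,\ \tau\le0\}$ of
\begin{equation}\label{lin}
M_\tau=\na\cdot(\na M+qMe_n+W\na V),\qquad-\Delta V=\la M,
\end{equation}
with $M_y+qM+WV_y=0$ and $V=0$ at $y=0$. Suppose that
\[
|M|\ls e^{-\gamma y}(1+|X'|+|\tau|)^{1/2},\qquad|V|+|\na V|\ls(1+|X|+|\tau|)^{1/2}.
\]
Then $M$ is a constant multiple of $W_\si$.

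(ii) If $M_\tau=\Delta M+bM_y$ on $\R^n\times(-\infty,0]$ and $M$ obeys the same bound, then $M=0$.
\end{lemma}
\begin{proof}
Let $\Lambda=(K+|X'|^2+\tau^2)^{1/2}$. If $0<\mu<b$, $q\ge b$ and $K$ is large, then
\begin{equation}\label{bar}
(\pt_\tau-\Delta-q\pt_y)(e^{-\mu y}\Lambda^i)\ge\tfrac12\mu(b-\mu)\,e^{-\mu y}\Lambda^i,\qquad i=1,2 .
\end{equation}
For (ii), compare $\pm M$ on large cylinders with $\epsilon(e^{-\gamma y/2}+e^{-2\gamma y})\Lambda^2$, and let $\epsilon\to0$. We prove (i) in three steps.

\emph{Step 1: faster decay.} By \eqref{ode} and \eqref{lin},
\[
M_\tau-\Delta M-qM_y+2\la WM=W'V_y=O(e^{-3by/4}\Lambda).
\]
Comparison with $Ce^{-3by/4}\Lambda+\epsilon e^{-\gamma y/2}\Lambda^2$, using only the bound for $M$ at $y=0$, gives $|M|\ls e^{-3by/4}\Lambda$. Thus $M(X',\cdot,\tau)$ lies in the dual of the Hilbert space $H=L^2((0,\infty);e^{-by-\Psi}dy)$, with norm $O(\Lambda)$.

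\emph{Step 2: independence of $X'$.} The operator $\mathcal S=-\pt_y^2+q\pt_y$, with the Neumann condition at $y=0$, is self-adjoint and nonnegative on $H$. Let $\vp$ be a test function with $\vp_y=0$ at $y=0$. Let $\psi$ be the decaying solution of $-\Delta\psi=W(\mathcal S-\Delta_{X'})\vp$ with $\psi=0$ at $y=0$. Integration by parts in \eqref{lin}, with $W'=-qW$, gives
\begin{equation}\label{dual}
\frac{d}{d\tau}\int M\vp\,dX=\int M\big(\vp_\tau-(\mathcal S-\Delta_{X'})\vp-\la\psi\big)\,dX .
\end{equation}
We use this for $\vp$ whose Fourier transform in $X'$ is smooth and compactly supported in $\{k\ne0\}$, with values in the domain of $\mathcal S$. Then $\vp$ and $\psi$ decay rapidly in $X'$, and $\psi$ decays exponentially in $y$. Step 1 therefore justifies \eqref{dual} by a cutoff argument.

The right side of \eqref{dual} vanishes if the Fourier transform $f$ of $\vp$ solves $f_\tau=\mathcal T_kf$, where
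\[
\mathcal T_k=\mathcal B_k(\mathcal S+|k|^2),\qquad\mathcal B_kf=f+\la(|k|^2-\pt_y^2)^{-1}(Wf),
\]
and the inverse is taken with the Dirichlet condition. Now $W$ is a nonnegative multiple of the weight $e^{-by-\Psi}$. Hence $\mathcal B_k$ is bounded and self-adjoint on $H$, and $\mathcal B_k\ge I$, whatever the size of $\si$. It follows that $\mathcal T_k$ is self-adjoint and at least $|k|^2$ in the equivalent inner product $\langle\mathcal B_k^{-1}\cdot,\cdot\rangle_H$.

The domain of $\mathcal T_k$ is independent of $k$, and $\mathcal B_k$ is smooth in $k\ne0$. We may thus differentiate in $k$ the resolvent integral for the semigroup. On compact subsets of $\{k\ne0\}$, the operator $e^{-t\mathcal T_k}$ and each of its $k$-derivatives have norm $O(e^{-t/C})$.

Fix $\tau_0\le0$ and $\vp_0=a(X')g(y)$, where $g\in C_c^\infty(0,\infty)$ and $a$ has Fourier transform in $C_c^\infty(\R^{n-1}\setminus\{0\})$. Solve $f_\tau=\mathcal T_kf$ backward from $\vp(\tau_0)=\vp_0$. Then $\vp(\tau)$ decays exponentially as $\tau\to-\infty$ in every Schwartz seminorm with values in $H$, whereas $M$ grows polynomially. By \eqref{dual}, $\int M(\tau_0)\vp_0=0$. So the Fourier transform of $X'\mapsto\int Mg\,dy$ is supported at the origin, and this function is a polynomial. Its growth is sublinear, so it is constant.

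\emph{Step 3: the one-dimensional problem.} Put $Z(y,\tau)=\int_y^\infty M\,dy'$. The function $V-\la\int_0^yZ\,dy'$ is harmonic, vanishes at $y=0$ and grows sublinearly. It is therefore zero, and \eqref{lin} becomes
\[
Z_\tau=Z_{yy}+qZ_y-\la WZ,\qquad Z(0,\tau)\ \text{ constant}.
\]
Differentiating \eqref{ode} in $\si$ gives
\begin{equation}\label{neu}
W_\si'+qW_\si+W\Psi_\si'=0,\qquad-\Psi_\si''=\la W_\si,\qquad\int_0^\infty W_\si\,dy=1 .
\end{equation}
So $(W_\si,\Psi_\si)$ solves \eqref{lin}. After subtracting a multiple of it we may assume $Z(0,\tau)=0$. By \eqref{bar}, $|Z|\le\epsilon e^{-\gamma y/2}\Lambda^2$ for every $\epsilon>0$. Hence $Z=0$.
\end{proof}

\begin{lemma}\label{l46}
For small $\de$, the inequalities \eqref{B1} and \eqref{B2} are strict on $[0,T_\de]$.
\end{lemma}
\begin{proof}
Suppose that equality occurs along a sequence $\de\to0$. We pass to subsequences without further mention. If equality holds in \eqref{B2} for a pair of points, let $P_0$ be the later one and let $R$ be the value of $r$ for this pair. If it holds in \eqref{B1} at $(x_0,t_0)$, put $y_0=d(x_0)/\de$ and $\om_0=\om(x_0)$. Then \eqref{out} gives $N(\om_0+\de)\ls\om_0^4+\de^{2-\eta}$, and hence
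\begin{equation}\label{om0}
N^{1/3}\ls\om_0 .
\end{equation}
In particular $y_0\ls|\log\de|=o(Y)$, and we let $P_0=(\pi x_0,t_0)$. There are three cases.

\emph{Case 1: equality in \eqref{B2} with $R\to\infty$.} By \eqref{B3}, $R\ls\de^{-1/2}$. In normal coordinates on $\Ga$ centred at $\xi_0$, define
\[
S_\de(X',\tau)=\frac{s(\de RX',\,t_0+\de R^2\tau)-s_0}{NR^{1/2}},\qquad\tau\le0 .
\]
By \eqref{B2}, $S_\de$ converges locally uniformly to a continuous function $S$ with $|S|\le(|X'|+|\tau|^{1/2})^{1/2}$. Moreover $|S|=1$ at some point.

In \eqref{slow} we may replace $s$ by $s-s_0$, since $\de s_0\int_\Ga\mathcal D\Delta_\Ga\vp=O(\de)\int_\Ga|\na\vp|$. After rescaling, and for a fixed test function of $(X',\tau)$, the three errors in \eqref{slow} have the sizes
\[
R^{-1/2},\qquad(E+\de^{1-2\eta}/N)R^{1/2},\qquad\de^{3/4}R^{3/2}/Y .
\]
All tend to zero, by \eqref{par} and $R\ls\de^{-1/2}$. Since $\de R\to0$ and $\de R^2$ is bounded, the rescaled coefficient $\mathcal D$ converges locally uniformly to a bounded function $\mathcal D_\infty(\tau)\ge1$. Thus $S_\tau=\mathcal D_\infty(\tau)\Delta S$ on $\R^{n-1}\times(-\infty,0)$. After a change of time, $S$ is an ancient solution of the heat equation with sublinear parabolic growth. It is therefore constant, and $S(0,0)=0$. This is a contradiction.

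In the other two cases we use the variables $X=x/\de$, suitably translated and rotated, and $\tau=(t-t_0)/\de$. By \eqref{meq}, \eqref{flux}, \eqref{out} and \eqref{neu}, in the strip,
\begin{equation}\label{fast}
\hat m_\tau=\na_X\cdot\big(\na_X\hat m+q\hat m\na d+W\na\hat v+F\big)+O(\de),\qquad|F|\ls\de^{1-\eta}+E^2\om .
\end{equation}
Here $\na$ without a subscript is the gradient in $x$. The field in parentheses has zero normal component on the boundary. We may assume that $\si(P_0)$ and $b(P_0)$ converge.

\emph{Case 2: equality in \eqref{B2} with $R$ bounded, or in \eqref{B1} with $y_0$ bounded.} Centre the coordinates at $\xi_0$, so that the rescaled domains converge to $\{y>0\}$. Put $M_\de=\hat m/N$ and $V_\de=\hat v/(\de N)$. By Lemma \ref{l43}, $M_\de$, $V_\de$ and $\na_XV_\de$ are locally bounded. The local energy and H\"older estimates for the conormal problem \eqref{fast} \cite[Ch.~VI]{Lie} show that $M_\de\to M$ locally uniformly up to the boundary, with locally weak convergence of the gradients in $L^2$. Also $V_\de\to V$ locally weakly-$*$, together with its gradient.

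By \eqref{par}, $F/N\to0$. By \eqref{mh},
\[
\de\,\pt_\tau V_\de-\Delta_XV_\de=\la M_\de+O(\de/N).
\]
So $(M,V)$ solves \eqref{lin} with its boundary conditions. The growth conditions of Lemma \ref{l45}(i) follow from \eqref{mh} and \eqref{vh}. Hence $M$ is a constant multiple of $W_\si$. Furthermore,
\[
\frac{s-s_0}N=\int_0^\infty M_\de\,\zeta j\,dy+O(\de/N)\longrightarrow\int_0^\infty M\,dy
\]
locally uniformly in $(X',\tau)$, by \eqref{mh}. The left side vanishes at $P_0$, so $M=0$. But equality in \eqref{B2} means $|s-s_0|/N\ge1$ at a point at bounded rescaled distance. Equality in \eqref{B1} means $|M_\de|\ge\om_0\ge C^{-1}$ at such a point. Both are impossible.

\emph{Case 3: equality in \eqref{B1} with $y_0\to\infty$.} Centre the coordinates at $x_0$, with $e_n=\na d(x_0)$, and put $M_\de=\hat m/(N\om_0)$. Then $|M_\de(0,0)|\ge1$. On compact sets, $q$ converges to the limit $b$ of $b(P_0)$, and $W\na\hat v/(N\om_0)\to0$ by \eqref{vh}. Also $(|F|+\de)/(N\om_0)\to0$, by \eqref{om0} and \eqref{par}. By \eqref{mh} and interior H\"older estimates, $M_\de$ converges locally uniformly to a function that satisfies the hypotheses of Lemma \ref{l45}(ii). That function is zero, which is again a contradiction.
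\end{proof}

\noindent\textbf{\emph{Proof of Theorem \ref{t2}.}}
By Lemmas \ref{l42} and \ref{l46}, the inequalities \eqref{B0}--\eqref{B2} are strict on $[0,T_\de]$ when $\de$ is small. The solution exists beyond $T_\de$, so continuity forces $T_\de=T$. Since $1-\eta>2\theta$, estimate \eqref{out} gives \eqref{r1} and \eqref{r2}. This proves (i).

Integrating \eqref{r1} gives
\begin{equation}\label{L1}
\sup_{0\le t\le T}\|w^\de-\rho-\de^{-1}W\|_1\ls\de^\theta .
\end{equation}
As $\int_0^\infty W\,dy=\si$, the convergence of measures follows. In particular there is no dense layer if $\si(\cdot,T)\equiv0$. Now let $\ell\to0$ with $\de|\log\de|/\ell\to0$. Then \eqref{r1} gives uniform convergence on $\{d\ge\ell\}$, and \eqref{L1} gives $\int_{\{d<\ell\}}w^\de(T)\to\int_\Ga\si(T)$. Since $b>0$, this limit is positive exactly when $\rho>0$ somewhere on $\Ga\times[0,T]$. This proves (ii).

Finally, since $\alpha<1$,
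\[
\int_L^\infty W\,dy=\frac{\Psi'(L)}\la\le\frac{2b}{\la(e^{bL}-1)}\le\frac2{\la L}.
\]
By \eqref{L1}, for each $t<T^*$,
\[
\lim_{\de\to0}\int_{\{d>L\de\}}w^\de\,dx=\int_\Om\rho\,dx+\int_\Ga\int_L^\infty W\,dy\,dS\le\int_\Om\rho\,dx+\frac{2|\Ga|}{\la L}.
\]
Parts (ii) and (iii) of Theorem \ref{t1} now give (iii).\hfill$\Box$

\begin{thebibliography}{99}
\small
\bibitem{AOY} D.~Albritton, L.~Ohm, and T.~Yastrzhembskiy. Boundary layers and vanishing diffusivity in run-and-tumble models. arXiv:2608.20249.

\bibitem{AL} M.~Avellaneda and F.-H.~Lin. Compactness methods in the theory of homogenization. \emph{Comm. Pure Appl. Math.}, 40:803--847, 1987.

\bibitem{BT} M.~Braukhoff and B.~Q.~Tang. Global solutions for chemotaxis-Navier-Stokes system with Robin boundary conditions. \emph{J. Differential Equations}, 269:10630--10669, 2020.

\bibitem{CHW} J.~A.~Carrillo, G.~Hong, and Z.-A.~Wang. Convergence of boundary layers of chemotaxis models with physical boundary conditions I: degenerate initial data. arXiv:2401.01437.

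\bibitem{CLW} J.~A.~Carrillo, J.~Li, and Z.-A.~Wang. Boundary spike-layer solutions of the singular Keller-Segel system: existence and stability. \emph{Proc. Lond. Math. Soc.}, 122:42--68, 2021.

\bibitem{CLWY} J.~A.~Carrillo, J.~Li, Z.-A.~Wang, and W.~Yang. Boundary spike-layer solutions of the singular Keller-Segel system: existence, profiles and stability. arXiv:2410.09572.

\bibitem{DLM} R.~Duan, A.~Lorz, and P.~Markowich. Global solutions to the coupled chemotaxis-fluid equations. \emph{Comm. Partial Differential Equations}, 35:1635--1673, 2010.

\bibitem{FHMS} R.~C.~Fetecau, H.~Huang, D.~Messenger, and W.~Sun. Zero-diffusion limit for aggregation equations over bounded domains. arXiv:1809.01763.

\bibitem{FS} H.~Frid and V.~Shelukhin. Boundary layers for the Navier-Stokes equations of compressible fluids. \emph{Comm. Math. Phys.}, 208:309--330, 1999.

\bibitem{Giga} Y.~Giga. Analyticity of the semigroup generated by the Stokes operator in $L_r$ spaces. \emph{Math. Z.}, 178:297--329, 1981.

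\bibitem{HPK} A.~J.~Hillesdon, T.~J.~Pedley, and J.~O.~Kessler. The development of concentration gradients in a suspension of chemotactic bacteria. \emph{Bull. Math. Biol.}, 57:299--344, 1995.

\bibitem{HW} G.~Hong and Z.-A.~Wang. Convergence of boundary layers of chemotaxis models with physical boundary conditions II: non-degenerate. arXiv:2412.03998.

\bibitem{Hou} Q.~Hou. Boundary layer problem on chemotaxis-Navier-Stokes system with Robin boundary conditions. arXiv:2205.08049.

\bibitem{Hou2} Q.~Hou. Boundary layer effects induced by the fluid in a chemotaxis-Navier-Stokes system. arXiv:2509.03028.

\bibitem{Hou3} Q.~Hou. Stability and Rayleigh-Taylor instability of an initially mixed suspension in a chemotaxis-Navier-Stokes system. arXiv:2612.41952.

\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov, and N.~N.~Ural'tseva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. Amer. Math. Soc., Providence, 1968.

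\bibitem{LW} J.~Lankeit and M.~Winkler. Radial solutions to a chemotaxis-consumption model involving prescribed signal concentrations on the boundary. \emph{Nonlinearity}, 35:719--749, 2022.

\bibitem{LWY} C.-C.~Lee, Z.-A.~Wang, and W.~Yang. Boundary-layer profile of a singularly perturbed nonlocal semi-linear problem arising in chemotaxis. \emph{Nonlinearity}, 33:5111--5141, 2020.

\bibitem{LSW} B.~Li, F.~Shi, and W.~Wang. Zero-viscosity limit of the chemotaxis-Navier-Stokes equations with the Navier-slip boundary condition. arXiv:2605.02394.

\bibitem{Lie} G.~M.~Lieberman. \emph{Second Order Parabolic Differential Equations}. World Scientific, Singapore, 1996.

\bibitem{SWY} F.~Shi, W.~Wang, and G.~Yang. Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension. arXiv:2612.03707.

\bibitem{Simon} L.~Simon. Schauder estimates by scaling. \emph{Calc. Var. Partial Differential Equations}, 5:391--407, 1997.

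\bibitem{Sol} V.~A.~Solonnikov. Estimates for solutions of nonstationary Navier-Stokes equations. \emph{J. Soviet Math.}, 8:467--529, 1977.

\bibitem{Tuval} I.~Tuval, L.~Cisneros, C.~Dombrowski, C.~W.~Wolgemuth, J.~O.~Kessler, and R.~E.~Goldstein. Bacterial swimming and oxygen transport near contact lines. \emph{Proc. Natl. Acad. Sci. USA}, 102:2277--2282, 2005.

\bibitem{WWX} Y.~Wang, M.~Winkler, and Z.~Xiang. Local energy estimates and global solvability in a three-dimensional chemotaxis-fluid system with prescribed signal on the boundary. \emph{Comm. Partial Differential Equations}, 46:1058--1091, 2021.

\bibitem{Winkler} M.~Winkler. Global large-data solutions in a chemotaxis-(Navier-)Stokes system modeling cellular swimming in fluid drops. \emph{Comm. Partial Differential Equations}, 37:319--351, 2012.
\end{thebibliography}
\end{document}
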